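# Edge spin coherence and the loss of the strong zero mode at weak interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the order at which interactions destroy the strong zero mode of the Ising chain. For interactions of strength $\varepsilon$ and any transverse field $\Gamma$ in the ordered phase, an edge operator commutes with the Hamiltonian up to $\varepsilon^m$, where $m=\lceil (J-\Gamma)/2\Gamma\rceil$. At infinite temperature the edge spin stays on its plateau for times $t\ll|\varepsilon|^{-m-1/2}$. The order $m$ is optimal. Apart from one ratio of the interactions and a discrete set of fields, $m$ domain walls striking the edge return as $m+1$ with an amplitude exactly of order $\varepsilon^m$. It follows, non-perturbatively, that no strong zero mode of any localization length survives a sufficiently weak interaction.

## I. Introduction

A spin at the end of an ordered chain can remember its initial state even when the bulk is at infinite temperature. In the Ising and XYZ chains the memory is permanent, because a conserved operator called a strong zero mode is bound to the edge [1,2]. Kemp, Yao, Laumann and Fendley found numerically that the memory stays very long when the integrability of the Ising chain is broken [3]. They traced this to an almost strong zero mode, which they expanded by computer algebra. Since its error eventually stopped decreasing, they concluded that no exact mode exists.

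The long lifetime was made rigorous by Else, Fendley, Kemp and Nayak [4], using the theory of prethermalization [5]. Their bound is $\exp(cx/\ln^3x)$, where $x$ is the ratio of the Ising coupling $J$ to all other couplings, including the field $\Gamma$. Recent work on prethermalization reaches exponentially long times [6]. Such bounds need $\Gamma\ll J$, and they do not improve when the interactions are turned off at fixed $\Gamma$.

In that limit the mode is expected to fail through the overlap of bands with different numbers of domain walls [4,7]. For Floquet chains, Yeh, Rosch and Mitra used such counting to predict power-law decay rates, and tested the first two powers numerically [8]. Counting only shows that a process is allowed, however. Its amplitude may vanish, as it does in XYZ and many other integrable chains [2,9], and even some non-integrable chains have strong zero modes [10]. Zero modes acting only on ground states are stable [11], and exact zero modes exist if locality is not required [12]. We know of no earlier proof that the strong zero mode is absent in the model of [3].

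In this paper we prove a long coherence time throughout the ordered phase, and show that the protection fails at exactly the first allowed order. Section II states the results and constructs the almost strong zero mode. Section III shows that its error cannot be cancelled, however large $m$ is. Section IV turns this perturbative fact into a statement about the interacting chain. Section V lists what remains open.

## II. Long coherence throughout the ordered phase

### A. The basic idea

We study the Hamiltonian of [3] on the half-infinite chain $j\ge1$,

$$H=-\sum_j\left(J\sigma^z_j\sigma^z_{j+1}+\Gamma\sigma^x_j+\Gamma_2\sigma^x_j\sigma^x_{j+1}+J_2\sigma^z_j\sigma^z_{j+2}\right).$$

We set $2J=1$, $g=\Gamma/J\in(0,1)$ and $(\Gamma_2,J_2)=\varepsilon(a,b)$, and write $H=H_0+\varepsilon V$. The coupling $\varepsilon$ is small, and constants may depend on $g,a,b$.

Operators are norm limits of operators on finitely many spins. We write $\|O\|$ for the operator norm, $\langle O\rangle$ for the normalized trace, and $\|O\|_2^2=\langle O^\dagger O\rangle$. An *edge mode* is a Hermitian operator $\Psi$ that is odd under the global spin flip and obeys $\Psi^2=1$. It is a *strong zero mode* if $\Psi(t)=\Psi$ for all $t$. The infinite-temperature autocorrelator is $A_\infty(t)=\langle\sigma^z_1(t)\sigma^z_1\rangle$.

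Domain walls of $H_0$ have energies in $[1-g,1+g]$. Flipping the edge spin changes their number by an odd amount. A connected process of order $r$ involves at most $2r+1$ walls, and

$$|\pm\omega_1\pm\dots\pm\omega_{2r+1}|\ge(r+1)(1-g)-r(1+g)=1-(2r+1)g. \tag{1}$$

Energy therefore cannot be conserved below the order

$$m=\left\lceil\frac{1-g}{2g}\right\rceil .$$

**Result 1.** For all $g,a,b$ there is an edge mode $\Psi_*$ with $\|[H,\Psi_*]\|\le C|\varepsilon|^m$. Moreover,

$$\frac1T\int_0^T\left|A_\infty(t)-(1-g^2)\right|^2dt\to0$$

whenever $\varepsilon\to0$, $T\to\infty$ and $T|\varepsilon|^{m+1/2}\to0$.

The other two results assume

$$a\ne b,\qquad g\notin\{\tfrac13,\tfrac15,\tfrac17,\dots\}. \tag{2}$$

This covers the $\Gamma_2$ and the $J_2$ perturbation taken separately.

**Result 2.** The interacting chain has scattering states with $m$ incoming and $m+1$ outgoing walls whose overlap $\mathcal T$ obeys $|\mathcal T|=(\kappa+o(1))|\varepsilon|^m$, with $\kappa>0$.

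**Result 3.** For each $\delta>0$ there are $c,C,\varepsilon_0>0$ such that for $0<|\varepsilon|<\varepsilon_0$, every edge mode $\Psi$ and every operator $\Psi_\ell$ on the first $\ell$ spins satisfy

$$\|\Psi-\Psi_\ell\|+\sup_{0\le t\le C(\ell+|\varepsilon|^{-\delta})}\|\Psi(t)-\Psi\|\ \ge\ c|\varepsilon|^m. \tag{3}$$

The first term tends to zero for suitable $\Psi_\ell$ as $\ell\to\infty$, so **there is no strong zero mode**. Also, an edge mode supported on $\ell$ spins has error $\|[H,\Psi]\|\ge c'|\varepsilon|^m/(\ell+|\varepsilon|^{-\delta})$. The exponent of the error in Result 1 is thus optimal.

### B. The free chain

Define $\gamma_{2j-1}=\sigma^z_j\prod_{i<j}\sigma^x_i$ and $\gamma_{2j}=\sigma^y_j\prod_{i<j}\sigma^x_i$. Then

$$H_0=-\frac i2\sum_{n\ge1}g_n\gamma_n\gamma_{n+1},\qquad V=\sum_{n\ge1}v_n\gamma_n\gamma_{n+1}\gamma_{n+2}\gamma_{n+3},$$

where $(g_n,v_n)=(g,a)$ for odd $n$ and $(1,b)$ for even $n$. We have $[H_0,\gamma_n]=-(h\gamma)_n$, with

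$$(hu)_n=i(g_{n-1}u_{n-1}-g_nu_{n+1}),\qquad u_0=0 .$$

The sequence $\zeta_{2j+1}=g^j$, $\zeta_{2j}=0$ is annihilated by $h$. It gives the Ising zero mode $\psi=\sqrt{1-g^2}\sum_n\zeta_n\gamma_n$.

Ignoring the boundary condition, the solutions of $hu=\omega u$ are the Bloch waves

$$e_{2j}(\omega,z)=z^j,\qquad e_{2j+1}(\omega,z)=\frac{i(1-gz)}{\omega}z^j,\qquad \omega^2=(1-gz)(1-g/z). \tag{4}$$

The solution vanishing at $n=0$ is the standing wave

$$s(\omega)=\frac{e(\omega,z)-e(\omega,1/z)}{z-1/z},$$

whose entries are rational in $\omega$. The band is $z=e^{ik}$, with energy $\omega(k)=|1-ge^{ik}|$.

To describe the walls locally, let $G$ be the tridiagonal matrix with diagonal entries $1+g^2$ and off-diagonal entries $-g$. Put

$$\tilde\gamma_j=\sum_i(G^{-1/2})_{ji}(\gamma_{2i+1}-g\gamma_{2i-1}),\qquad f_j=\tfrac12(\gamma_{2j}-i\tilde\gamma_j).$$

The $f_j$ are canonical fermions. They anticommute with $\psi$, and together with it they generate all operators. Up to a constant,

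$$H_0=\sum_{i,j}(G^{1/2})_{ij}f_i^\dagger f_j .$$

The eigenvectors of $G$ are $\sin kj$, and $G^{\pm1/2}$ have exponentially decaying entries. The change of basis is therefore exponentially local. We call a polynomial in the $f_j,f_j^\dagger$ alone a *bulk* polynomial.

### C. The almost strong zero mode

Let $\mathcal P$ be the set of polynomials in the $\gamma_n$ of finite degree whose coefficients decay exponentially in the largest index. It is closed under products and under commutators with $H_0$ and $V$.

The map $L_0=[H_0,\cdot\,]$ is self-adjoint for the trace inner product. It preserves the degree, is bounded on each degree, and shifts indices by at most one. By (1) it is invertible on odd bulk polynomials of degree at most $2m-1$. There

$$L_0^{-1}=cL_0\sum_{p\ge0}(1-cL_0^2)^p$$

converges geometrically for small $c>0$. Each factor extends the support by at most two, so $L_0^{-1}$ preserves $\mathcal P$.

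We now make a Schrieffer–Wolff rotation with $Q=\sum_{r=1}^{m-1}\varepsilon^rQ_r$ and $Q_r\in\mathcal P$. The coefficient of $\varepsilon^r$ in $e^{iQ}He^{-iQ}$ is $K_r-iL_0Q_r$. Here $K_1=V$, and for $r\ge2$ the term $K_r\in\mathcal P$ depends only on $Q_1,\dots,Q_{r-1}$.

A commutator of even polynomials of degrees $p$ and $q$ has degree at most $p+q-2$. By induction, $K_r$ and $Q_r$ are even and of degree at most $2r+2$. The part of $K_r$ that anticommutes with $\psi$ is $K_r^\perp=\frac12[K_r,\psi]\psi\in\mathcal P$. It equals $\psi$ times an odd bulk polynomial of degree at most $2r+1$. For $r<m$ we can therefore cancel it with the Hermitian choice $Q_r=-iL_0^{-1}K_r^\perp$.

The operator $\Psi_*=e^{-iQ}\psi e^{iQ}$ is an edge mode with $\|\Psi_*-\psi\|\le C|\varepsilon|$. The difference $e^{iQ}He^{-iQ}-H$ is bounded and analytic in $\varepsilon$, because $[Q_r,H]$ is bounded. Hence, in norm,

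$$[H,\Psi_*]=\varepsilon^mB+O(\varepsilon^{m+1}),\qquad B=[K_m,\psi]. \tag{5}$$

The error term $B\in\mathcal P$ is an odd bulk polynomial of degree at most $d\equiv2m+1$.

### D. The plateau

Equation (5) protects $\Psi_*$ in every state for $t\ll|\varepsilon|^{-m}$. At infinite temperature we gain a further half power, because most of $B$ oscillates.

The spectral density of $\gamma_{2j}$ or $\tilde\gamma_j$ with respect to $L_0$ is $|\omega|\sin^2(kj)/(\pi g\sin k)\le Cj$. For a product of distinct such operators, the density is bounded by a constant times the convolution of the individual densities. Since $B$ is odd and its coefficients decay exponentially, $B$ has a bounded spectral density. Setting $X=L_0(L_0^2+\varepsilon^2)^{-1}B$, we obtain

$$\|X\|_2\le C|\varepsilon|^{-1/2},\qquad\|B-L_0X\|_2\le C|\varepsilon|^{1/2}.$$

On polynomials of degree at most $d$, the matrix of $[V,\cdot\,]$ in the monomial basis has boundedly many bounded entries in each row and column. Thus $\|[V,X]\|_2\le C\|X\|_2$. The operator $\Psi'=\Psi_*-\varepsilon^mX$ then obeys

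$$\|\Psi'-\psi\|_2\le C|\varepsilon|^{1/2},\qquad\|[H,\Psi']\|_2\le C|\varepsilon|^{m+1/2}.$$

Write $\sigma_1^z=\sqrt{1-g^2}\,\psi+g\chi$, with $\chi$ a normalized bulk Majorana operator. These bounds give

$$A_\infty(t)=1-g^2+g^2\langle\chi(t)\chi\rangle+O\left(|\varepsilon|^{1/2}+|t||\varepsilon|^{m+1/2}\right).$$

Let $\nu_\varepsilon$ be the spectral measure of $\chi$ in the interacting chain. Comparison with the Fejér kernel gives, for $T\ge T_0$,

$$\frac1T\int_0^T|\langle\chi(t)\chi\rangle|^2dt\le2\iint\min\left\{1,\frac1{T_0^2(x-y)^2}\right\}d\nu_\varepsilon(x)\,d\nu_\varepsilon(y).$$

As $\varepsilon\to0$, the correlator converges at each fixed $t$, so $\nu_\varepsilon$ converges weakly to $\nu_0$. That measure has no atoms. Letting $\varepsilon\to0$ and then $T_0\to\infty$ proves Result 1.

## III. The error term at order $m$

For a polynomial $O$ whose terms of top degree $p$ are $c_{n_1\dots n_p}\gamma_{n_1}\cdots\gamma_{n_p}$, and for sequences $u^1,\dots,u^p$, define

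$$O[u^1,\dots,u^p]=\sum_{n_1<\dots<n_p}c_{n_1\dots n_p}\det\left(u^i_{n_r}\right).$$

The *energy shell* consists of the real points with $\sum_{i=1}^d\omega_i=0$ and $1-g<|\omega_i|<1+g$. Under (2) we have $(2m+1)g>1$. The shell is then a nonempty open subset of the hyperplane $\sum_i\omega_i=0$, and it contains points with exactly $m$ positive frequencies.

We show in this section that

$$B[s(\omega_1),\dots,s(\omega_d)]\ne0 \tag{6}$$

on the shell, outside a proper algebraic subset. The left side is taken to be zero if $B$ has degree less than $d$.

Particle production is a familiar obstruction to conservation laws, and tree amplitudes are usually studied through their factorization [13]. Here the boundary gives each internal line its own square root. We use these roots to isolate a single tree.

### A. Reduction to trees

Write $[V,\gamma_n]=-F_n(\gamma)$, with $F_n$ cubic. Its trilinear form obeys $\sum_nu_nF_n(u',u'',u''')=2V[u,u',u'',u''']$.

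Expand $\Psi_*=\sum_r\varepsilon^r\Psi_r$. Each $\Psi_r\in\mathcal P$ has degree at most $2r+1$, and $\Psi_0=\psi$. By (5),

$$[H_0,\Psi_r]+[V,\Psi_{r-1}]=\delta_{rm}B\qquad(1\le r\le m).$$

Keep the part of degree $2r+1$ in each equation, and replace the $\gamma_n$ by Grassmann variables $\xi_n$. Let $\Psi^{\rm cl}(\xi)$ be the sum of the degree-$(2r+1)$ parts of the $\Psi_r$ with $r\le m$. Commutators act as derivations, so along the flow

$$i\dot\xi=h\xi+F(\xi) \tag{7}$$

we have $i\,d\Psi^{\rm cl}/dt=-B(\xi)$, up to terms of degree greater than $d$. Here $B(\xi)$ is the part of degree $d$.

We solve (7) by the multilinear recursion of Berends and Giele [14]. Take Grassmann generators $\theta_1,\dots,\theta_d$. For $S\subset\{1,\dots,d\}$ put $\theta_S=\prod_{i\in S}\theta_i$ and $\omega_S=\sum_{i\in S}\omega_i$, and set

$$\xi(t)=\sum_S\theta_S\,e^{-i\omega_St}u^S .$$

The sum runs over proper subsets of odd size. We require $u^{\{i\}}=s(\omega_i)$ and, for $|S|\ge3$,

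$$(\omega_S-h)u^S=F^S,\qquad F^S=\sum_{S=S'\sqcup S''\sqcup S'''}\pm F(u^{S'},u^{S''},u^{S'''}). \tag{8}$$

The last sum is over unordered partitions into three odd sets, with the signs from reordering the $\theta_i$.

Suppose the $u^S$ are bounded. Then $\xi$ solves (7) except for the term $\theta_1\cdots\theta_dF^{\rm all}$, where "all" is the full set. The coefficient of $\theta_1\cdots\theta_d$ in $\Psi^{\rm cl}(\xi(t))$ has frequency $\sum_i\omega_i=0$, so its time derivative vanishes. This gives

$$B[s(\omega_1),\dots,s(\omega_d)]=-\mathcal M,\qquad\mathcal M=\sqrt{1-g^2}\sum_n\zeta_nF_n^{\rm all}. \tag{9}$$

Iterating (8) expresses $\mathcal M$ as a sum over ternary trees with $d$ leaves. Each has a root and $m-1$ further vertices. We label a vertex by the set $S$ of leaves below it.

### B. Cutting the trees

Treat the $\omega_i$ as indeterminates subject to $\sum_i\omega_i=0$. For each proper odd $S$, let $z_S$ solve (4) at frequency $\omega_S$. Let $\mathbb K$ be the field of rational functions with all the $z_S$ adjoined.

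The discriminant for $z_S$ is the product of the four linear factors $\omega_S\pm1\pm g$. On the hyperplane, $\omega_{S'}$ is proportional to $\omega_S$ only if $S'$ is $S$ or its complement, and the complement has even size. So no linear factor occurs twice. Consequently each substitution $z_S\to1/z_S$, with all other roots fixed, is an automorphism $\pi_S$ of $\mathbb K$.

Say that a sequence has *multiplier* $Z$ if $u_{n+2}=Zu_n$. We claim that (8) can be solved over $\mathbb K$ so that, for large $n$, $u^S$ is a finite combination of sequences with multipliers $\prod z_{S'}^{\pm1}$. Each product runs over the blocks of a partition of $S$ into odd sets.

Indeed, by induction $F^S$ has this form with at least three blocks. Applying $\pi_{S'}$ for one block shows that its multipliers differ from $1$, $g^{\pm1}$ and $z_S^{\pm1}$. Thus (8) has, for large $n$, a particular solution with the same multipliers. Every solution with $u_0=0$ differs from it at large $n$ by a combination of $e(\omega_S,z_S^{\pm1})$. By adding a multiple of $s(\omega_S)$ we select the unique solution with no $e(\omega_S,1/z_S)$ component.

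If a sequence has multipliers different from $1$, its partial sums up to $n=2j$ are eventually a constant plus a combination of powers $Z^j$. We define its sum to be that constant. This rule is linear, commutes with every $\pi_S$, and allows shifts of the summation index. It gives the ordinary sum when all $|Z|<1$. In particular it defines $\mathcal M\in\mathbb K$.

The automorphism $\pi_S$ fixes $F^S$, so $(\pi_S-1)u^S$ is a multiple of $s(\omega_S)$. To find the multiple, put $s'=s(-\omega_S)$ and sum by parts:

$$\sum_{n\le2j}s'_nF^S_n=i\left(s'_{2j}u^S_{2j+1}+s'_{2j+1}u^S_{2j}\right).$$

If $u^S$ contains $\alpha\,e(\omega_S,z_S)$, then by (4) the constant term on the right is $-\alpha g/\omega_S$. Comparing the coefficients of $e(\omega_S,z_S)$ in $(\pi_S-1)u^S$ and in $s(\omega_S)$ gives the cutting rule

$$(\pi_S-1)u^S=\frac{\omega_S}{g}\left(z_S-z_S^{-1}\right)\Big(\sum_ns_n(-\omega_S)F_n^S\Big)\,s(\omega_S). \tag{10}$$

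By linearity it holds for each tree separately.

Now let $S_r=\{1,\dots,2r+1\}$, and apply $\prod_{r=1}^{m-1}(\pi_{S_r}-1)$ to $\mathcal M$. A tree without the vertex $S_r$ is fixed by $\pi_{S_r}$ and drops out. Exactly one tree has all these vertices, namely the one in which $S_r$ splits into $S_{r-1}$, $\{2r\}$ and $\{2r+1\}$. Using (10) for $r=1,2,\dots$ in turn, we find

$$\prod_{r=1}^{m-1}(\pi_{S_r}-1)\mathcal M=\pm2^m\sqrt{1-g^2}\;Y_0(\omega_{S_{m-1}},\omega_{d-1},\omega_d)\prod_{r=1}^{m-1}\frac{\omega_{S_r}}g\left(z_{S_r}-z_{S_r}^{-1}\right)Y(-\omega_{S_r},\omega_{S_{r-1}},\omega_{2r},\omega_{2r+1}). \tag{11}$$

The factors are first-order amplitudes,

$$Y(x_0,\dots,x_3)=V[s(x_0),\dots,s(x_3)],\qquad Y_0(x_1,x_2,x_3)=V[\zeta,s(x_1),s(x_2),s(x_3)].$$

Each is a rational function on its hyperplane $\sum_ix_i=0$, and its arguments in (11) range over that whole hyperplane. Hence $\mathcal M\ne0$ unless $Y$ or $Y_0$ vanishes identically.

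From (4), $x_0s(x_0)\to-ig\zeta$ as $x_0\to0$, separately for each Bloch component. So $x_0Y\to-igY_0$ at generic points, and it suffices to show $Y_0\not\equiv0$.

### C. The first-order amplitude

For four solutions of $hu=xu$, each with its own frequency $x$, we can eliminate $u_n$ and $u_{n+3}$:

$$\det(u_n,u_{n+1},u_{n+2},u_{n+3})=g_n^{-2}\det(xu_{n+1},\,u_{n+1},\,u_{n+2},\,xu_{n+2}).$$

Take the four rows to be $\zeta$ and $e(x_i,z_i)$, $i=1,2,3$. Put $Z=z_1z_2z_3$, and let $|1,x,y|$ denote the determinant with rows $(1,x_i,y_i)$. The determinant above equals

$$\frac ig(gZ)^j\,|1,x,z|\quad(n=2j-1),\qquad -iZ(gZ)^j\,|1,x,1/z|\quad(n=2j).$$

Summing over $j\ge1$ with weights $a$ and $b$ gives

$$\frac ig\left(\frac{|1,x,az-b/z|}{1-gZ}-|1,x,az-b/z|+bgZ\,|1,x,1/z|\right).$$

To pass to standing waves we antisymmetrize under each $z_i\to1/z_i$. Every term in the expansion of the last two determinants, including the factor $Z$, is independent of at least one $z_i$. These terms drop out, leaving

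$$Y_0\prod_{i=1}^3\left(z_i-z_i^{-1}\right)=\frac ig\sum_{z_i\to z_i^{\pm1}}(\pm)\frac{|1,x,az-b/z|}{1-gZ}, \tag{12}$$

with one minus sign for each inverted root.

Take $x=\Lambda(1,2,-3)$ with $\Lambda$ large, and choose $z_i=-x_i^2/g+O(1)$. The numerators are $O(\Lambda^3)$. Up to $O(\Lambda)$, the eight terms contribute as follows:

1. The four terms with at most one inverted root contribute nothing, since $|Z|\ge c\Lambda^2$.
2. The three terms with two inverted roots contribute $(a-2b)|1,x,z|$ in total.
3. The term with three inverted roots contributes $b\,|1,x,z|$.

Since $|1,x,z|=-20\Lambda^3/g+O(\Lambda)$, the sum in (12) equals $20(b-a)\Lambda^3/g+O(\Lambda)$. Thus $Y_0\not\equiv0$ for $a\ne b$, and $\mathcal M\ne0$ in $\mathbb K$.

It remains to return to real frequencies. The product of all Galois conjugates of $\mathcal M$ is a nonzero rational function. The same is true for each of the finitely many denominators used above. Outside a proper algebraic subset of the shell, then, every choice of the roots solves (8) and gives $\mathcal M\ne0$.

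Choose $|z_S|\le1$ for all $S$. The leaves have $|z_{\{i\}}|=1$, and the other roots enter the multipliers only with exponent $+1$. The $u^S$ are therefore bounded, the sum in (9) converges, and (6) follows.

## IV. No strong zero mode

Equation (6) stops the expansion. It does not by itself exclude a conserved operator that is non-analytic in $\varepsilon$, or whose range diverges as $\varepsilon\to0$. To do so we need walls that travel arbitrarily far in the interacting chain. We adapt the lattice Haag–Ruelle theory of [15] to a half-line, keeping the estimates uniform in $\varepsilon$.

### A. Dressing the vacuum

We represent operators on the Fock space of the $f_j$, with vacuum $|0\rangle$, wall number $N$, and $\psi=(-1)^N$. We also need the model on the full line, which has no $\psi$. In both cases write $H_0=\sum_xh_x$ and $V=\sum_xV_x$, with Hermitian terms exponentially localized at $x$. In terms of the $f_j$, the terms for the two geometries differ by $O(e^{-cx})$.

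The symbol $O(r^{-\infty})$ means smaller than every power, uniformly in $\varepsilon$ and in the system size. An operator is *almost local* at $x$ if it lies within $O(r^{-\infty})$ of operators of the same parity supported within distance $r$ of $x$. We assign $\psi$ to site 1. We use two standard facts about even, exponentially decaying fermion interactions [16].

1. If $w(t)$ decays faster than every power, then $O\mapsto\int w(t)O(t)\,dt$ preserves almost locality, and so does its derivative in $\varepsilon$. Changing the interaction at distance $r$ changes the result by $O(r^{-\infty})$. This follows from the Lieb–Robinson bound.
2. For each $\Delta>0$ there is a unitary flow $U(\varepsilon)$, generated by a sum of even almost local terms. It carries the ground state of $H_0$ to that of $H_0+\varepsilon V$, provided the gap stays at least $\Delta$ along the way. Conjugation by $U$ has the locality properties in fact 1, and converges to an automorphism in infinite volume.

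We first truncate to finitely many $f_j$, and follow the usual argument for stability of the gap [17]. Put $\Delta=(1-g)/2$. Let $\Theta_\varepsilon(O)=\int w(t)O(t)\,dt$, where $\hat w$ is smooth, even, real, supported in $(-\Delta,\Delta)$, and $\hat w(0)=1$. While the gap is at least $\Delta$, the ground state is an eigenvector of every $\Theta_\varepsilon(O)$. Define

$$\varepsilon W_x=U^\dagger\,\Theta_\varepsilon(h_x+\varepsilon V_x)\,U-\Theta_0(h_x)-\text{const},$$

with the constant chosen so that $W_x|0\rangle=0$. The $W_x$ are even and almost local. Since $\Theta_\varepsilon(H)=H$, up to a constant we have

$$U^\dagger HU=H'\equiv H_0+\varepsilon W,\qquad W=\sum_xW_x .$$

Let $W^{(r)}$ approximate $W_x$ within distance $r$, and let $P_r$ project onto these sites being empty. Then $\|W^{(r)}P_r\|=\|W^{(r)}|0\rangle\|=O(r^{-\infty})$. We may therefore replace $W^{(r)}$ by $(1-P_r)W^{(r)}(1-P_r)$. The difference of successive approximations is then bounded by

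$$O(r^{-\infty})(1-P_r)\le O(r^{-\infty})\sum_{|y-x|\le r}f_y^\dagger f_y .$$

Summing over $r$ and $x$ gives $\pm W\le CN$. As $H_0\ge(1-g)N$,

$$H'\ge(1-C|\varepsilon|)H_0,\qquad H'|0\rangle=0. \tag{13}$$

For small $\varepsilon$ this keeps the gap strictly above $\Delta$. By continuity the gap never reaches $\Delta$, so the construction is valid in a range of $\varepsilon$ independent of the size.

We now pass to infinite volume, where (13) persists as an inequality of quadratic forms. We write $\hat O$ for the limit of $U^\dagger OU$. On the line $H'$ is translation invariant and conserves $(-1)^N$. Its terms differ from those on the half-line by $O(x^{-\infty})$.

### B. One domain wall

Fix a point of the shell at which (6) holds, with $\omega_1,\dots,\omega_m>0$ and the other frequencies negative. By genericity, the $|\omega_i|$ may be taken distinct, and so may the corresponding speeds $|\omega'(k_i)|$.

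We can also arrange that all $|\omega_i|<E_*$ for some $E_*<3(1-g)$. For $m\ge2$ this is automatic, since $g<1/3$. For $m=1$, take $|\omega_2|$ and $|\omega_3|$ near $1-g$.

Work on the line. Let $\mathcal K$ be the subspace with odd $N$ and $H'\le E_*$. A state with odd $N$ and no one-wall component has at least three walls, so by (13) its energy exceeds $E_*$. Projection onto the one-wall space $\ell^2(\mathbb Z)$ is therefore injective on $\mathcal K$.

This projection commutes with translations. By polar decomposition, translations on $\mathcal K$ are unitarily equivalent to the shift on an invariant subspace of $\ell^2(\mathbb Z)$. Each momentum thus occurs at most once, and $H'$ acts on $\mathcal K$ as multiplication by a function $E(k)$.

Choose a smooth function $p$, compactly supported in $(0,E_*)$ and equal to one near every $|\omega_i|$. Averaging $f_x^\dagger$ in time against its Fourier transform gives odd almost local operators $\mathcal C_x$ with

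$$\mathcal C_x|0\rangle=p(H')f_x^\dagger|0\rangle\in\mathcal K .$$

For $r=0,1$, the correlators $\langle0|\mathcal C_0^\dagger H'^{\,r}\mathcal C_x|0\rangle$ decay rapidly in $x$, because $|0\rangle$ is a product state. By fact 1, their Fourier transforms are $p(\omega(k))^2\omega(k)^r+O(\varepsilon)$, together with all derivatives in $k$. Their ratio is $E(k)$. Near the momenta $\pm k_i$ we conclude that

$$E(k)=\omega(k)+O(\varepsilon)\quad\text{with all derivatives}.$$

Convolve the $\mathcal C_x$ with a smooth momentum cutoff supported in this region and equal to one near the $\pm k_i$. Extend $E$ from the support of the cutoff to all $k$, preserving the estimate. Write $\mathcal C(\phi)=\sum_x\phi_x\mathcal C_x$. Then

$$R(\phi)\equiv[H',\mathcal C(\phi)]-\mathcal C(E\phi)\quad\text{obeys}\quad R(\phi)|0\rangle=0, \tag{14}$$

and $R(\phi)=\sum_x\phi_xR_x$ with $R_x$ odd and almost local.

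For any odd almost local family $O_x$, the inequality $\|O\|^2\le\|\{O^\dagger,O\}\|$ gives $\|\sum_x\phi_xO_x\|\le C\|\phi\|_{\ell^2}$. So $\mathcal C(\phi)$ is bounded. It equals $f^\dagger(\phi)+O(\varepsilon)$ when the momenta of $\phi$ lie where the cutoff is one.

On the half-line we truncate $\mathcal C_x$ to sites within $x/2$ of $x$. The corresponding $R_x$ then obey $\|R_x|0\rangle\|=O(x^{-\infty})$.

### C. Scattering off the edge

Let $\rho_i\ge0$ be narrow smooth bumps centred at the $\omega_i$, and set $\phi_i(j)=\int\rho_i(\omega)s_{2j}(\omega)\,d\omega$. These wave packets extend to odd sequences on $\mathbb Z$. They have disjoint momentum supports and disjoint ranges of speed, bounded away from zero. The free states are

$$\Phi^0_{\rm in}=f^\dagger(\phi_1)\cdots f^\dagger(\phi_m)|0\rangle,\qquad\Phi^0_{\rm out}=f^\dagger(\phi_{m+1})\cdots f^\dagger(\phi_d)|0\rangle,$$

and $\Phi^0(t)$ denotes their evolution under $H_0$.

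The $d$ orbitals are mutually orthogonal, so only the degree-$d$ part of $B$ connects these states. Contracting $\gamma_n$ with the $i$th packet gives $\int\rho_i(\omega)e^{-i\omega t}s_n(\omega)\,d\omega$. Therefore

$$I\equiv\int dt\,\langle\Phi^0_{\rm out}(t)|B|\Phi^0_{\rm in}(t)\rangle=\pm2\pi\int\prod_i\rho_i(\omega_i)\,d\omega_i\;\delta\Big(\sum_i\omega_i\Big)B[s(\omega_1),\dots,s(\omega_d)].$$

The time integrand decays rapidly. By (6) and continuity, $I\ne0$ for narrow enough bumps.

For the interacting chain, let $\phi_i(t)$ be $e^{-iEt}\phi_i$ restricted to $x\ge1$, and define

$$\Xi_{\rm in}(t)=\mathcal C(\phi_1(t))\cdots\mathcal C(\phi_m(t))|0\rangle .$$

Define $\Xi_{\rm out}(t)$ likewise from the other packets. By non-stationary phase, up to $O(|t|^{-\infty})$ the packets occupy intervals that are at distance at least $c|t|$ from each other and from the edge.

Applying $H'-i\partial_t$ to $\Xi$ replaces one factor $\mathcal C$ at a time by $R$, up to the same error. We anticommute $R$ to the right and use (14). The result is $O(|t|^{-\infty})$, which is integrable. Hence there are exact solutions $\Phi_{\rm in}(t)$ and $\Phi_{\rm out}(t)$ of the Schrödinger equation with

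$$\|\Phi_{\rm in}(-t)-\Xi_{\rm in}(-t)\|+\|\Phi_{\rm out}(t)-\Xi_{\rm out}(t)\|=O(t^{-\infty})\qquad(t\ge1). \tag{15}$$

Their overlap $\mathcal T=\langle\Phi_{\rm out}(t)|\Phi_{\rm in}(t)\rangle$ does not depend on time.

Put $T=|\varepsilon|^{-\delta}$. It suffices to treat $\delta<1/3$. Any error $O(T^{-\infty})$ is smaller than every power of $\varepsilon$. At $t=\pm T$, each $\mathcal C(\phi_i(t))$ is within $O(\varepsilon T)$ of the freely evolved creation operator.

Since $W|0\rangle=0$ and $\|[W,f_x^\dagger]\|\le C$, the norm $\|W\Phi^0(t)\|$ is bounded by a constant times the sum of the $\ell^1$ norms of the packets. This is $O(1+|t|)$. Duhamel's formula and (15) then give, for both states,

$$\|\Phi(t)-\Phi^0(t)\|\le C|\varepsilon|T^2\qquad(|t|\le T). \tag{16}$$

### D. The effect on edge modes

Let $\Psi$ be any edge mode, and let $D_1=\|\Psi-\Psi_\ell\|$. We may assume that $D_1\le1$ and that $\Psi_\ell$ is odd. Decompose

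$$\hat\Psi|0\rangle=\lambda|0\rangle+|\eta\rangle,\qquad\langle0|\eta\rangle=0,$$

with $\lambda$ real, and define $\mathcal G(t)=\langle\Phi_{\rm out}(t)|\hat\Psi|\Phi_{\rm in}(t)\rangle$.

Take $t\ge\max(T,C_1\ell)$, with $C_1$ large enough that all packets are far beyond site $\ell$. Then $\hat\Psi$ anticommutes with each $\mathcal C(\phi_i(\pm t))$ up to $O(D_1)+O(T^{-\infty})$. We use (15) for the incoming state at time $-t$ and for the outgoing state at time $t$. Moving $\hat\Psi$ onto the vacuum costs $m$ signs in the first case and $m+1$ in the second. Therefore

$$\mathcal G(t)-\mathcal G(-t)=2(-1)^{m+1}\lambda\,\mathcal T+\mathcal R+O(D_1)+O(T^{-\infty}). \tag{17}$$

The remainder $\mathcal R$ is the sum, with signs, of

$$\langle\Phi_{\rm out}(-t)|\,\mathcal C(\phi_1(-t))\cdots\mathcal C(\phi_m(-t))\,|\eta\rangle$$

and the analogous term at time $t$. In particular $|\mathcal R|\le C\|\eta\|$.

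We first apply (17) to $\Psi_*$, with $t=T$ and $\ell=\lfloor T/C_1\rfloor$. Then $D_1=O(T^{-\infty})$ and $\lambda=1+O(\varepsilon)$. Equation (5) and the gap give $\|\eta\|=O(\varepsilon^m)$.

By (16), we may replace the states and creation operators in $\mathcal R$ by free ones, at a cost $O(\varepsilon^{m+1}T^2)$. The resulting terms vanish, because the incoming orbitals are empty in $\Phi^0_{\rm out}$ and the outgoing orbitals are empty in $\Phi^0_{\rm in}$. So $\mathcal R=o(\varepsilon^m)$.

On the other hand, (5), (16) and $\hat B=B+O(\varepsilon)$ give

$$\mathcal G(T)-\mathcal G(-T)=i\int_{-T}^T\langle\Phi_{\rm out}(t)|[H',\hat\Psi_*]|\Phi_{\rm in}(t)\rangle\,dt=i\varepsilon^m\left(I+O(\varepsilon T^3)+O(T^{-\infty})\right).$$

Comparing with (17),

$$|\mathcal T|=\left(\tfrac12|I|+o(1)\right)|\varepsilon|^m. \tag{18}$$

This is Result 2.

Now let $\Psi$ be arbitrary. Take $t=\max(T,C_1\ell)$ and $D_2=\sup_{0\le t'\le2t}\|\Psi(t')-\Psi\|$. The left side of (17) is $O(D_2)$.

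We also have $\|(e^{iH't'}-1)\eta\|\le D_2$ for these $t'$. By the gap, the average of $e^{iH't'}\eta$ over $0\le t'\le2t$ has norm at most $\|\eta\|/(t\Delta)\le\|\eta\|/2$. Hence $\|\eta\|\le2D_2$.

If $D_2\ge1/4$, then (3) is trivial. Otherwise $\lambda^2=1-\|\eta\|^2\ge3/4$, and (17) gives

$$|\mathcal T|\le C(D_1+D_2)+O(T^{-\infty}).$$

Together with (18), this proves Result 3.

The finite-size strong zero modes of [2,3] are excluded as well. Suppose $\Psi_L$ are edge modes on chains of length $L$, localized at the left end uniformly in $L$, with $\|[H_L,\Psi_L]\|\to0$. Fix $\ell$ so that $D_1\le c|\varepsilon|^m/6$ for all $L$. By the Lieb–Robinson bound, the left side of (3) is then at most $3D_1+o(1)$ as $L\to\infty$, which is a contradiction.

## V. Conclusion

At weak interactions, the protection of the edge spin is governed by the integer $m=\lceil(J-\Gamma)/2\Gamma\rceil$. An almost strong zero mode with error $\varepsilon^m$ exists throughout the ordered phase, and the infinite-temperature plateau outlasts the inverse of this error. Under condition (2), the edge does flip at order $m$, and no edge operator is an exact strong zero mode. This confirms the conclusion of [3] for all sufficiently weak interactions satisfying (2).

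Several questions remain. We have not proved that $A_\infty(t)$ decays to zero, since Result 3 concerns the operator norm and rests on states with few walls. A golden-rule estimate based on (18) suggests a coherence time of order $\varepsilon^{-2m}$, but this is heuristic. For $m\ge3$ that estimate is longer than the counting in [8] would give, because only connected processes contribute to the amplitude.

Our constants are not uniform as $\Gamma/J\to0$, so the bound of [4] remains the relevant one when $\varepsilon$ is comparable to a small $\Gamma$. Finally, Results 2 and 3 leave out the thresholds $\Gamma/J=1/(2m+1)$, where the energy shell shrinks to isolated points, and the line $\Gamma_2=J_2$. On that line the leading term of (12) cancels, and the edge spin may be better protected still.
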